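\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{reduction}{Reduction}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Tok}{\operatorname{Tok}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\enc}[1]{\langle #1\rangle}

\title{Tokenization: A Short Proof of Hardness of Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{Binary Tokenization}: choose at most $K$ substrings of a binary corpus so that, together with the symbols $0$ and $1$, they spell its documents in as few tokens as possible. Bastan, He, Pavan and Vinodchandran proved that on corpora of total length $n$ this problem is NP-hard to approximate within $n^{1-\varepsilon}$, for every fixed $\varepsilon\in(0,1)$, even when the documents are distinct and equally long. We give a simpler proof of their theorem. The known proofs pass through the rank of a finite set of words, and use a synchronizing code to translate tokens back into words. We reduce directly from Vertex Cover, encode each letter by repeating one unary codeword, and record only which letters appear in a token. The lower bound then comes from comparing five tokens per edge. The only result we assume is the NP-completeness of Vertex Cover.
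\end{abstract}

\tableofcontents

\section{Introduction}

A language model reads its input as a sequence of \emph{tokens} from a vocabulary chosen in advance. Its running time grows with the length of the sequence, and its size grows with the vocabulary. One would therefore like a small vocabulary that produces short sequences.

In the corresponding optimization problem, we receive a corpus and a budget $K$. We pick at most $K$ substrings, get the single characters for free, and pay for the number of tokens into which the documents are split. Splitting optimally is easy once the vocabulary is known, so all of the difficulty lies in the choice of vocabulary.

Whittington, Bachmann and Pimentel~\cite{whittington} showed that the decision problem is NP-complete, and Kastreva et al.~\cite{bounded} showed that the optimization problem is APX-hard on binary inputs. Three concurrent papers then ruled out the ratio $n^{1-\varepsilon}$, where $n$ is the length of the corpus. All three go through the \emph{rank} of a set of words, the least number of words from which the set can be built by concatenation. N\'eraud~\cite{neraud} proved that computing the rank is NP-hard. Bastan, He, Pavan and Vinodchandran~\cite{bastan} reprove this by a case analysis of factorizations. They then replace each letter by a long sequence of delimited blocks, each labelled with the letter and its position in the sequence. Kastreva et al.~\cite{notapx} use the same encoding and take N\'eraud's theorem as given. Ion, Mateiu, Miclaus and Popa~\cite{ion} also start from N\'eraud's theorem, and obtain their code by derandomizing a random one. On the algorithmic side, \cite{ion} achieves the ratio $O(n/\log n)$, and \cite{bastan} gives bicriteria algorithms.

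We give a short, self-contained proof of the main theorem of~\cite{bastan}, including its restriction to distinct documents of equal length (Theorem~\ref{thm:main}). The earlier proofs decode every token into a \emph{word}, in such a way that the decoded tokens factorize the source instance exactly. For this, a token must reveal where it sits inside the encoding of a letter, and one position must be left uncut throughout the corpus. Our observation is that it suffices to know the \emph{set} of letters appearing in each token, even though the sets of neighbouring tokens may overlap. A letter can then be encoded by plain repetition. The position labels, the synchronization argument, the common uncut position and the rank problem all disappear. In place of N\'eraud's theorem, or the case analysis that proves it, we compare five tokens for each edge of a graph.

Several ingredients are borrowed. The four words attached to an edge, and the way a vertex cover splits them, come from the adaptation of N\'eraud's reduction in~\cite{bastan}. Stretching letters until a few cuts must miss some part of them is the idea behind all of~\cite{bastan,notapx,ion}, and coding letters by run lengths is folklore. Expressing given sets as unions of a few others is Stockmeyer's set basis problem~\cite{stockmeyer}, and we tell tokens apart by the fooling-set method of communication complexity~\cite{kn}. Reading a vertex off each witness is a standard last step, used for example in~\cite{baliga}. What is new is the decoding into sets and the direct lower bound that makes it sufficient. We do not address the further restriction obtained in~\cite{ion}, that $K$ be one less than the number of documents.

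\section{Preliminaries and model definitions}

\subsection{Binary Tokenization}

We follow the model of~\cite{bastan}. A \emph{corpus} $\calD$ is a finite collection of nonempty binary strings, called \emph{documents}, of total length $n$. The substrings of documents that have length at least two form the set $\calW(\calD)$, and a \emph{vocabulary} is a set $V\subseteq\calW(\calD)$. A \emph{segmentation} of a document $s$ writes it as a concatenation of \emph{tokens} from $V\cup\{0,1\}$. Let $\Tok(s,V)$ be the least number of tokens in a segmentation of $s$, and put
\[
T(\calD,V)=\sum_{s\in\calD}\Tok(s,V).
\]
This number is computable in polynomial time, since $\Tok(s,V)$ is the length of a shortest path in the graph whose nodes are the prefixes of $s$ and whose arcs append one token.

\begin{definition}[Binary Tokenization (Tok)]
The input is a corpus $\calD$ and a budget $K\ge0$. The task is to find a vocabulary $V$ with $|V|\le K$ for which $T(\calD,V)$ is smallest. The minimum is denoted by $\OPT_K(\calD)$.
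\end{definition}

\subsection{Definitions for the hardness proof}

\begin{definition}[Vertex Cover (VC)]
The input is a simple graph $G=(Q,E)$ with $m\ge1$ edges and an integer $0\le k\le|Q|$. Let $\tau(G)$ be the least size of a set of vertices that contains an endpoint of every edge. The answer is \textbf{YES} if $\tau(G)\le k$ and \textbf{NO} otherwise.
\end{definition}

This problem is NP-complete~\cite{karp}. We need one more notion.

\begin{definition}[Appearance]
A positive integer $x$ \emph{appears} in a binary string $t$ if $01^x0$ is a substring of $t$.
\end{definition}

\section{Binary Tokenization}

\subsection{Hardness of approximation}

We first turn a graph into a corpus, using a repetition parameter $R$. Next we show that the optimum is at most $8m$ on YES instances and exceeds $R$ on NO instances. Finally we choose $R$.

\begin{reduction}[VC to Tok]\label{red}
Let $(G,k)$ be an instance of VC and let $R\ge1$ be an integer. Give each edge $e$ three \emph{private letters} $a_e,b_e,c_e$. The \emph{letters} are the vertices together with all private letters. Identify them with the integers $1,\dots,L$, where $L=|Q|+3m$, and encode the letter $x$ as
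\[
\enc{x}=\bigl(0\,1^x\,0^{L+1-x}\bigr)^R,
\]
that is, as $R$ copies of a codeword of length $L+2$. Words are encoded letter by letter, so $\enc{xyz}=\enc{x}\enc{y}\enc{z}$. For each edge $e=uv$, with its endpoints in a fixed order, the corpus $\calD$ contains the four documents
\[
\enc{u\,c_e\,v},\qquad \enc{u\,c_e\,b_e},\qquad \enc{a_e\,c_e\,v},\qquad \enc{a_e\,c_e\,b_e}.
\]
The budget is $K=3m+k$.
\end{reduction}

Different letters have different codewords of the same length. Hence the $4m$ documents are distinct and equally long, and their total length is
\[
n=NR,\qquad\text{where } N=12m(L+2).
\]

The next lemma is all that we use about the encoding.

\begin{lemma}[Letters in tokens]\label{lem:letters}
Let $s=\enc{xyz}$ be a document.
\begin{enumerate}
\item[(i)] No letter other than $x,y,z$ appears in a substring of $s$.
\item[(ii)] If $s$ is split into at most $R$ tokens, then each of $x,y,z$ appears in one of these tokens.
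\end{enumerate}
\end{lemma}

Appendix~\ref{app:letters} contains the proof.

The idea behind the gap is as follows. An edge can be served by three tokens of its own and the token of one endpoint, which it may share with other edges. Conversely, in any short segmentation, Lemma~\ref{lem:letters} finds for each edge three tokens that no other edge can use, and a fourth token that names an endpoint.

\begin{proposition}\label{prop:gap}
For every $R\ge1$, the instance built in Reduction~\ref{red} satisfies
\begin{align}
\textbf{YES:}\quad \tau(G)\le k&\implies\OPT_K(\calD)\le 8m,\label{yes}\\
\textbf{NO:}\quad \tau(G)>k&\implies\OPT_K(\calD)>R.\label{no}
\end{align}
\end{proposition}

Appendix~\ref{app:gap} contains the proof. The main theorem follows by taking $R$ large.

\begin{theorem}[Hardness of approximation~\cite{bastan}]\label{thm:main}
Fix $\varepsilon\in(0,1)$. Suppose that a deterministic polynomial-time algorithm, given a binary corpus $\calD$ of total length $n$ and a budget $K$, always finds a vocabulary $V$ with $|V|\le K$ and
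\[
T(\calD,V)\le n^{1-\varepsilon}\OPT_K(\calD).
\]
Then $\mathsf P=\mathsf{NP}$. The conclusion stands if the algorithm is only required to handle corpora whose documents are distinct and of equal length.
\end{theorem}

\begin{proof}
Given $(G,k)$, apply Reduction~\ref{red} with $R=N^{\lceil2/\varepsilon\rceil}$. This takes polynomial time because $\varepsilon$ is fixed. Run the algorithm to obtain $V$, and compute $T(\calD,V)$. On a YES instance, \eqref{yes} and the bounds $8m\le N$ and $N^2\le R^\varepsilon$ give
\[
T(\calD,V)\le (NR)^{1-\varepsilon}\cdot 8m\le N^2R^{1-\varepsilon}\le R.
\]
On a NO instance, \eqref{no} gives $T(\calD,V)>R$. Comparing $T(\calD,V)$ with $R$ thus solves VC in polynomial time.
\end{proof}

\paragraph{AI Disclosure.} This paper, including its proofs, was written by an AI system.

\phantomsection
\addcontentsline{toc}{section}{References}
\begin{thebibliography}{10}

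\bibitem{baliga}
K.~Baliga, A.~Xie, and A.~Byju.
Pair-merge tokenisation is hard to approximate on binary strings and strongly NP-hard on unary datasets.
arXiv:2611.13568, 2026.

\bibitem{bastan}
A.~Bastan, X.~He, A.~Pavan, and N.~V. Vinodchandran.
Tokenization: Hardness and bicriteria approximation algorithms.
arXiv:2611.15074, 2026.

\bibitem{ion}
A.~R. Ion, R.~Mateiu, A.~Miclaus, and A.~Popa.
How hard is tokenisation? Algorithms and complexity beyond NP-hardness.
arXiv:2611.12348, 2026.

\bibitem{karp}
R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{bounded}
V.~Kastreva, P.~Whittington, D.~Komm, and T.~Pimentel.
Tokenisation over bounded alphabets is hard.
In \emph{ICLR}, 2026. arXiv:2511.15709.

\bibitem{notapx}
V.~Kastreva, P.~Whittington, D.~Komm, and T.~Pimentel.
Tokenisation is not in APX.
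arXiv:2611.34938, 2026.

\bibitem{kn}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}.
Cambridge University Press, 1997.

\bibitem{neraud}
J.~N\'eraud.
Elementariness of a finite set of words is co-NP-complete.
\emph{RAIRO Theoretical Informatics and Applications}, 24(5):459--470, 1990.

\bibitem{stockmeyer}
L.~J. Stockmeyer.
The set basis problem is NP-complete.
IBM Research Report RC~5431, 1975.

\bibitem{whittington}
P.~Whittington, G.~Bachmann, and T.~Pimentel.
Tokenisation is NP-complete.
In \emph{Proceedings of ACL}, pages 28133--28153, 2025.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:letters}}\label{app:letters}

\begin{proof}
(i) Every codeword begins and ends with $0$, so every maximal run of ones in $s$ has length $x$, $y$ or $z$.

(ii) The document contains $R$ disjoint copies of $01^x0$, one in each codeword of $\enc{x}$. There are fewer than $R$ cuts, so some copy is uncut and lies inside a token. The same holds for $y$ and $z$.
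\end{proof}

\section{Proof of Proposition~\ref{prop:gap}}\label{app:gap}

When discussing an edge $e=uv$, we write $a,b,c$ for its private letters.

\begin{proof}[Proof of \eqref{yes}]
Let $U$ be a vertex cover with $|U|\le k$, and consider an edge $e=uv$. If $u\in U$, cut each of its four documents after the first letter. The resulting tokens are $\enc{u},\enc{a},\enc{cv},\enc{cb}$. Otherwise $v\in U$, and we cut before the last letter, obtaining $\enc{v},\enc{b},\enc{uc},\enc{ac}$. Besides the encodings of vertices in $U$, this uses three strings per edge. The tokens used therefore form a vocabulary of size at most $k+3m=K$, and each of the $4m$ documents has two tokens.
\end{proof}

\begin{proof}[Proof of \eqref{no}]
Suppose that $|V|\le K$ and $T(\calD,V)\le R$. We show that $\tau(G)\le k$. Fix an optimal segmentation of each document; each has at most $R$ tokens. For every edge $e=uv$, use Lemma~\ref{lem:letters}(ii) to choose five tokens:
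\[
\begin{array}{l|ccccc}
\text{token} & t_a & t_b & t_c & t_u & t_v\\ \hline
\text{a letter that appears in it} & a & b & c & u & v\\
\text{the document it comes from} & \enc{acb} & \enc{ucb} & \enc{ucv} & \enc{ucv} & \enc{acv}
\end{array}
\]
They have length at least three, so they belong to $V$. By Lemma~\ref{lem:letters}(i), two of them are different strings whenever the letter of one is missing from the document of the other. Thus
\begin{align*}
t_a&\ne t_b &&\text{since $a$ is not in $ucb$,}\\
t_a,t_b&\notin\{t_c,t_u\} &&\text{since neither $a$ nor $b$ is in $ucv$,}\\
t_v&\notin\{t_a,t_b\} &&\text{since $v$ is in neither $acb$ nor $ucb$,}\\
t_u&\ne t_v &&\text{since $u$ is not in $acv$.}
\end{align*}
So $t_a,t_b,t_c$ are distinct; call them \emph{reserved}. At least one of $t_u,t_v$ differs from $t_c$, and hence from all three. Choose such a token as the \emph{witness} of $e$.

A private letter of $e$ appears in each reserved token of $e$, so by Lemma~\ref{lem:letters}(i) these tokens occur in no document of another edge. Consequently there are $3m$ distinct reserved tokens, and no witness is reserved. This leaves at most $K-3m=k$ distinct witnesses.

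For each distinct witness, select one vertex that appears in it. The witness of $e$ comes from a document of $e$, so by Lemma~\ref{lem:letters}(i) its selected vertex is $u$ or $v$. The selected vertices therefore cover every edge, and $\tau(G)\le k$.
\end{proof}

\section*{Index of Notation}
\addcontentsline{toc}{section}{Index of Notation}

\begin{tabular}{@{}ll@{}}
$\calD,\ n$ & The corpus and its total length.\\
$V,\ K$ & A vocabulary and the bound on its size.\\
$T(\calD,V),\ \OPT_K(\calD)$ & The token count under $V$ and its minimum over $|V|\le K$.\\
$G,\ m,\ \tau(G),\ k$ & The graph, its edge count, its cover number, and the cover budget.\\
$a_e,\ b_e,\ c_e,\ L$ & The private letters of $e$ and the total number of letters.\\
$\enc{\cdot},\ R,\ N$ & The encoding, the number of repetitions, and $N=n/R$.
\end{tabular}

\end{document}
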